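\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,indentfirst}

\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fin}{\ \rule{1.5mm}{2.5mm}\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Formal Poisson cohomology of two twisted\\ $r$-matrix induced structures via a plane vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fourth quadratic Poisson tensor of the Dufour-Haraki classification is the wedge product of two commuting rational vector fields. A contraction reduces its cohomology, up to an explicit summand, to the kernel and the cokernel of one triangular operator: the Lie derivative along a polynomial vector field of the plane. This gives a short, self-contained proof of the theorem of Ammar and Poncin on this cohomology, with their representatives and for all their values of the parameters. The proof needs neither a spectral sequence nor the cohomology of the untwisted tensor. The cohomology of the eighth tensor follows by complexification.
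\end{abstract}

\section{Introduction}

Class 4 of the Dufour-Haraki classification of quadratic Poisson tensors of $\R^3$, \cite{DH}, consists of the structures
\begin{equation}\label{sum}
\Lambda_4=ayz\,\p_{23}+axz\,\p_{31}+(bxy+z^2)\,\p_{12}
=\big(aY_{23}+aY_{31}+bY_{12}\big)+z^2\p_{12}.
\end{equation}
Here $\p_1,\p_2,\p_3$ are the derivatives with respect to $x,y,z$, we set $Y_1=x\p_1$, $Y_2=y\p_2$, $Y_3=z\p_3$, and multiple subscripts denote wedge products. The term in parentheses on the right is induced by an $r$-matrix, and $z^2\p_{12}$ is called the twist.

In \cite[Theorem 2]{AP}, M.~Ammar and N.~Poncin determined the formal cohomology of $\Lambda_4$ for $ab\neq0$. They start from the cohomology of the untwisted part, which they obtain by the method of \cite{MP}, and introduce the twist through a spectral sequence. This sequence can have infinitely many nonzero differentials. Their proof therefore builds by induction a model of all its terms, solves recurrences for the coefficients of approximate cocycles, runs a second induction through the sequence, and passes to the limit.

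We replace the sum (\ref{sum}) by the product
\begin{equation}\label{product}
\Lambda_4=X\w V,\qquad X=Y_1-Y_2,\qquad V=(bw+z^2)\,\p_w-az\,\p_z,\qquad w=xy.
\end{equation}
On $X$-invariant cochains the coboundary operator is then just the Lie derivative $L_V$ in the $(w,z)$-plane, followed by multiplication by $X$. Moreover, if $2a+b\neq0$, the substitution $u=w+z^2/(2a+b)$ makes $V$ linear. This one substitution takes the place of all the successive approximations.\medskip

In Section 2, we dispose of the cochains that are not $X$-invariant. Section 3 identifies the invariant cochains with a two-term complex. Section 4 computes its kernel and cokernel and deduces the result of Ammar and Poncin, see Theorem \ref{main}; the terms of their spectral sequence are recovered in a remark. Section 5 treats the tensor $\Lambda_8$, whose cohomology is stated without proof in \cite[Theorem 3]{AP}, and supplies a parity condition missing from that statement.\medskip

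We know of no proof of Theorem \ref{main} other than that of \cite{AP}. The computations of \cite{Mo,MP,AKMP} concern untwisted tensors. Those of \cite{Pi,TWZ} concern tensors defined by a potential with an isolated singularity or by an irreducible potential, whereas $\Lambda_4$ has a potential only for $b=a$, namely $z(axy+z^2/3)$.

The tools we combine are standard. Formula (\ref{d}) below, and the splitting of cochains along one factor of a decomposable tensor, are used by H.~Bursztyn and H.~Lima for the linear ``book'' structures, \cite{BL}. The subcomplex of cochains tangent to a hypersurface and the homotopy given by a closed $1$-form occur in log symplectic geometry, see \cite[Section 3]{MO}. Reduction to invariant (co)chains is used in \cite{FSS,FJ}, and the monomial computation of Subsection 2.2 is the usual one for diagonal tensors, compare \cite{Mo}. The function $u$ appears in \cite{AP} as a factor of the Casimir functions; here it serves as a Poincar\'e linearizing coordinate. No result of these papers enters our proofs.

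\section{Weight decomposition of the Poisson complex}

\subsection{Definition}

We assume that $a\neq0$. The value $b=0$ is allowed, and $\N=\{0,1,\ldots\}$.

Where $x\ne0$, we may use $(x,w,z)$ as coordinates. Then $\p_w=x^{-1}\p_2$, $\p_z=\p_3$ and $Y_2=w\p_w$. The field $X$ annihilates $w,z$ and commutes with $\p_w,\p_z$. We have
\begin{equation}\label{dictionary}
X\w\p_w=\p_{12},\quad X\w Y_2=Y_{12},\quad X\w Y_3=-(Y_{23}+Y_{31}),\quad X\w Y_{23}=Y_{123}.
\end{equation}
Since
$$V=V_0+z^2\p_w,\qquad V_0:=bY_2-aY_3,$$
Equation (\ref{product}) follows. By the Leibniz rule for the Schouten bracket, the coboundary operator $d=[\Lambda_4,\cdot\,]$ is
\begin{equation}\label{d}
d=X\w L_V-V\w L_X.
\end{equation}

Let $\cP$ be the space of polyvector fields of $\R^3$ with polynomial coefficients. It is graded by the eigenvalue of $L_{\cE}$, $\cE=Y_1+Y_2+Y_3$, which we call the {\it Euler degree}, and by the eigenvalue of $L_X$, which we call the {\it weight}. Both vanish for $\Lambda_4$, so $d$ preserves both.

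The components of fixed Euler degree are finite-dimensional subcomplexes. The complex $\cP$ is their direct sum and the formal Poisson complex is their direct product. It thus suffices to find a homogeneous basis of $H(\cP)$. Every formal class is then a unique, possibly infinite, linear combination of its elements, and it is in this sense that we speak of a {\it basis of the formal cohomology}.

We write $\cP=\cP_0\oplus\cP_*$, where $\cP_0$ is the component of weight zero and $\cP_*$ is the sum of the other components.

\subsection{Cochains of nonzero weight}

\begin{prop}\label{nonzero}
If $b\neq a$, the complex $\cP_*$ is acyclic. If $b=a$, a basis of its cohomology is represented by
\begin{equation}\label{axes}
x^k\p_{23},\quad y^k\p_{31},\quad x^{k+1}\p_{123},\quad y^{k+1}\p_{123}\qquad(k\in\N).
\end{equation}
\end{prop}

{\it Proof}. Let $\cT\subset\cP$ be the algebra of cochains tangent to the plane $z=0$, that is, the algebra generated by $x,y,z,\p_1,\p_2,Y_3$. It contains $\Lambda_4$ and is closed under the Schouten bracket, so it is a subcomplex. The contraction $\iota$ with the closed form $\mathrm{d}z/z$ preserves $\cT$ and the weight. As $\iota X=0$ and $\iota V=-a$ are constant, $\iota$ commutes with $L_X$ and $L_V$, and (\ref{d}) gives
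$$\iota d+d\iota=aL_X.$$
Hence $\cT_*=\cT\cap\cP_*$ is acyclic, and $H(\cP_*)\simeq H(\cP_*/\cT_*)$.

The quotient has the basis $x^iy^j\,\mathbf{Y}\w\p_3$, where $\mathbf{Y}\in\{1,Y_1,Y_2,Y_{12}\}$, $i,j\ge-1$ and $i\neq j$. The value $i=-1$ (resp. $j=-1$) is allowed only if $\mathbf{Y}$ contains $Y_1$ (resp. $Y_2$). The twist acts as zero on the quotient, because $[z^2\p_{12},\cP]\subset z\cP\subset\cT$, so we may replace $V$ by $V_0$ in (\ref{d}). On the block with exponents $(i,j)$, we have $L_X=i-j$ and $L_{V_0}=bj+a$. Since $Y_3\w\p_3=0$, the differential of this block is exterior multiplication by
$$(bj+a)Y_1-(bi+a)Y_2.$$
This vector is nonzero, as $i\neq j$ and $a\neq0$. If $i,j\ge0$, the block is a copy of the full exterior algebra on $Y_1,Y_2$, and is therefore acyclic. The remaining blocks are two-dimensional:
$$x^i\p_{23}\mapsto(a-b)\,x^{i+1}\p_{123}\quad(j=-1),\qquad
y^j\p_{31}\mapsto(b-a)\,y^{j+1}\p_{123}\quad(i=-1).$$
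Finally, $z^2\p_{12}$ has zero bracket with $x^i\p_{23}$ and with $y^j\p_{31}$. So for $b=a$ the cochains (\ref{axes}) are cocycles in $\cP_*$ itself.\fin

\section{Model of the complex of weight zero}

Consider the space of polynomial polyvector fields of the $(w,z)$-plane, and the subspace of those tangent to the line $w=0$:
$$\cM=\R[w,z]\otimes{\textstyle\bigwedge}(\p_w,\p_z),\qquad
\cN=\R[w,z]\otimes{\textstyle\bigwedge}(w\p_w,\p_z).$$
We denote by $L:\cN\to\cM$ the restriction of $L_V$.

\begin{prop}\label{zero}
Every element of $\cP_0$ is uniquely of the form $A+X\w B$, with $A\in\cN$ and $B\in\cM$, and $d(A+X\w B)=X\w LA$. Consequently,
$$H(\cP_0)=\ker L\ \oplus\ X\w\operatorname{coker}L.$$
\end{prop}

{\it Proof}. The weight is $1$ for $x$ and $\p_2$, it is $-1$ for $y$ and $\p_1$, and it is $0$ for $z$ and $\p_3$. So $\cP_0$ is the free $\R[w,z]$-module on $1,Y_2,Y_1,\p_{12}$ and the products of these four elements with $\p_z$. Replacing $Y_1$ by $X$, the four elements become $1,\ w\p_w,\ X,\ X\w\p_w$. This proves the first claim. The formula for $d$ follows from (\ref{d}), since $L_X=0$ on $\cP_0$, $L_VX=0$ and $X\w X=0$.\fin

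\section{Formal cohomology of $\Lambda_4$}

\subsection{Resonances}

The space $\cM$ has a basis of {\it monomials}
$$w^nz^m\,\mathbf{Y},\qquad\mathbf{Y}\in\{1,Y_2,Y_3,Y_{23}\},\quad n,m\ge-1,$$
where $n=-1$ (resp. $m=-1$) is allowed only if $\mathbf{Y}$ contains $Y_2$ (resp. $Y_3$). Those with $n\ge0$ span $\cN$. The others are $z^k\p_w$ and $z^k\p_w\w\p_z$, $k\in\N$.

The Euler degree of a monomial is $2n+m$. We order the finitely many monomials of given Euler degree and cochain degree by increasing $n$, and break the only ties by setting $w^nz^mY_3<w^nz^mY_2$. The {\it leading monomial} of a nonzero homogeneous element is the largest one that occurs in it.

The operator $L_V$ preserves both degrees and is triangular: $L_{V_0}$ multiplies a monomial by $bn-am$, and $L_{z^2\p_w}$ lowers $n$ by one. Accordingly, we set
$$R=\{(n,m)\in\Z^2:\ n\ge0,\ m\ge-1,\ bn=am\},$$
$$R_+=\{(n,m)\in R:\ m\ge0\},\qquad S=\{2n+m:\ (n,m)\in R\},$$
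and call a monomial of $\cN$ {\it resonant} if $(n,m)\in R$.

On $R$ we have $a(2n+m)=(2a+b)n$. If $2a+b=0$, this forces $R=\{(0,0)\}$. In every case, then, {\it an element of $R$ is determined by $2n+m$}. We put
$$u=w+tz^2,\qquad t=\frac{1}{2a+b},$$
with the conventions $t=0$ and $t^0=1$ if $2a+b=0$. We also put $F=Y_2+\frac12Y_3$; this field commutes with $V$.

\subsection{Kernel and cokernel of the Lie derivative}

\begin{lem}\label{key}
The kernel of $L$ has the basis $u^nz^m$, $u^nz^mF$, where $(n,m)\in R_+$. A basis of the cokernel of $L$ is represented by the resonant monomials, together with
$$z^k\p_w\quad(k\in\N\setminus(S+2))\qquad\text{and}\qquad z^k\p_w\w\p_z\quad(k\in\N\setminus(S+3)).$$
In the latter basis, the functions $w^nz^m$, $(n,m)\in R_+$, may be replaced by $u^nz^m$.
\end{lem}

{\it Proof}. For $(n,m)\in R$, set $\kappa=(n+1)t^n\neq0$ and
$$P=u^nz^{m+1}(\p_z-2tz\,\p_w)+2t^{n+1}z^{2n+m+2}\,\p_w.$$
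The second summand cancels the $\p_w$-component of the first along $w=0$, so $P\in\cN$. We attach to each resonant monomial a substitute, which is a homogeneous element of $\cN$ with that leading monomial:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{resonant monomial}&\text{substitute}&\text{its image under }L\\\hline
w^nz^m\quad(m\ge0)&u^nz^m&0\\
w^nz^mY_2\quad(m\ge0)&u^nz^mF&0\\
w^nz^mY_3&P&-2\kappa\,z^{2n+m+2}\,\p_w\\
w^nz^mY_{23}&F\w P&\kappa\,z^{2n+m+3}\,\p_w\w\p_z
\end{array}
\end{equation}

Let us check the last column. As $L_VF=0$, the second and fourth rows follow from the first and third. If $(n,m)=(0,0)$, these say that $V(1)=0$ and $[V,Y_3]=-2z^2\p_w$, which is clear. Otherwise $2a+b\ne0$, and $V(u)=bw+(1-2at)z^2=bu$. In the coordinates $(u,z)$, the field $V$ is thus diagonal, with eigenvalues $b$ and $-a$, and the second coordinate field is $\p_z-2tz\p_w$. Since $bn=am$, the operator $L_V$ annihilates $u^nz^m$ and the first summand of $P$. For the second summand, we have $[V,z^k\p_w]=-(ak+b)z^k\p_w$, and $ak+b=(n+1)/t$ when $k=2n+m+2$. This proves (\ref{table}).

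By triangularity, the non-resonant monomials of $\cN$ and the substitutes form a basis of $\cN$. The image of a non-resonant monomial has that same monomial as its leading one. The nonzero images of our basis vectors therefore have pairwise distinct leading monomials: the non-resonant monomials of $\cN$, and $z^{s+2}\p_w$, $z^{s+3}\p_w\w\p_z$ for $s\in S$. So these images are linearly independent, and the kernel is spanned by the substitutes of the first two rows. The images are completed to a basis of $\cM$ by the monomials that have not occurred as leading ones, or by any homogeneous elements having those as their leading monomials.\fin

\subsection{Application to the Poisson tensor}

\begin{theo}[Ammar and Poncin, for $b\ne0$]\label{main}
Let $a\neq0$. A basis of the formal cohomology of $\Lambda_4$ is represented by
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
H^0:&u^nz^m,&(n,m)\in R_+,\\
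H^1:&u^nz^m(Y_1+\frac12Y_3),\quad u^nz^m(Y_2+\frac12Y_3),&(n,m)\in R_+,\\
H^2:&(xy)^nz^m\,Y_{12},&(n,m)\in R_+,\\
&(xy)^nz^m\,(Y_{23}+Y_{31}),&(n,m)\in R,\\
&z^k\p_{12},&k\in\N\setminus(S+2),\\
H^3:&(xy)^nz^m\,Y_{123},&(n,m)\in R,\\
&z^k\p_{123},&k\in\N\setminus(S+3),
\end{array}$$
together with $x^k\p_{23}$, $y^k\p_{31}$, $x^{k+1}\p_{123}$, $y^{k+1}\p_{123}$ $(k\in\N)$ if $b=a$. The index sets are the following, where $\alpha$ denotes a positive integer.
\begin{enumerate}
\item If $b/a=\beta/\alpha$ with $\beta\in\N$ prime to $\alpha$, then $R=R_+=\N\,(\alpha,\beta)$ and $S=(2\alpha+\beta)\N$.
\item If $b/a=-1/\alpha$, then $R_+=\{(0,0)\}$, $R=\{(0,0),(\alpha,-1)\}$ and $S=\{0,2\alpha-1\}$.
\item In all other cases, $R=R_+=\{(0,0)\}$ and $S=\{0\}$.
\end{enumerate}
\end{theo}

{\it Proof}. Proposition \ref{nonzero} gives the additional classes for $b=a$. By Proposition \ref{zero}, the other classes come from Lemma \ref{key}. The kernel of $L$ contributes $u^nz^m$ and $u^nz^mF$. The cokernel, multiplied by $X$, contributes $u^nz^mX$ and, by (\ref{dictionary}), the displayed $2$- and $3$-cochains up to sign. In degree one, we replace the pair $X,F$ by the pair $X+F=Y_1+\frac12Y_3$, $F$. The three cases list the solutions of $m=(b/a)n$ with $n\ge0$ and $m\ge-1$.\fin

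{\bf Remarks}.
\begin{enumerate}
\item Case 1, with $b\neq0$, is part 1 of \cite[Theorem 2]{AP}, and cases 2 and 3 make up part 2. In the notation of that paper, $D'=xy$. The spaces $\operatorname{Cas}(\Lambda_4)$ and $\operatorname{Cas}(\Lambda_{4,I})$ are spanned by the $u^nz^m$ and by the $(xy)^nz^m$, $(n,m)\in R_+$, and the pair $(\alpha,-1)$ gives $\mathcal{A}_\alpha=(xy)^\alpha z^{-1}$. The infinite sums there are to be read as in Subsection 2.1, with $\p_{123}$ counted once.

\item The terms of the spectral sequence, described in \cite[Theorem 1]{AP}, can also be read from (\ref{table}), up to the choice of representatives. The filtration of \cite{AP} is, up to a shift, by lower bounds on the eigenvalue $m$ of $L_{Y_3}$. The proof of Proposition \ref{nonzero} applies equally to the untwisted tensor $X\w V_0$ and yields the same cocycles. So the sequence of $\cP_*$ degenerates at $E_1$.

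In weight zero, a leading monomial has minimal $m$. The bases of $\cN$ and $\cM$ built in Lemma \ref{key} thus split $\cP_0$ into filtered complexes of dimension one or two. In a two-dimensional summand, $d$ raises the filtration degree by $0$ if the source is a non-resonant monomial, and by $2n+2$ if it is $P$ or $F\w P$. Hence, for $r\ge1$, a basis of $E_r$ is given by the cocycles of Theorem \ref{main} and, for each $(n,m)\in R$ with $2n+2\ge r$, by
$$P,\quad F\w P,\quad z^{2n+m+2}\p_{12},\quad z^{2n+m+3}\p_{123}.$$
The differential $d_{2n+2}$ cancels these four classes in pairs.
\end{enumerate}

\section{Formal cohomology of $\Lambda_8$}

With the parameters of \cite[Section 5]{AP}, class 8 consists of the tensors
$$\Lambda_8=\big(b(x^2+y^2)+\varepsilon z^2\big)\p_{12}+(2b+c)(xz\,\p_{23}+yz\,\p_{31}),$$
where $\varepsilon=\pm1$, $c\neq0$ and $2b+c\neq0$. In this section we set
$$\tilde Y_1=x\p_1+y\p_2,\quad\tilde Y_2=x\p_2-y\p_1,\quad\tilde Y_3=z\p_3,\quad
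w=x^2+y^2,\quad u=w+\frac{\varepsilon z^2}{3b+c},$$
with $u=w$ if $3b+c=0$. The sets $R$, $R_+$ and $S$ are defined as before, from the equation $2bn=(2b+c)m$.

\begin{theo}\label{eight}
A basis of the formal cohomology of $\Lambda_8$ is represented by
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
u^nz^m,\quad u^nz^m(\tilde Y_1+\tilde Y_3),\quad w^nz^m\tilde Y_2,\quad w^nz^m\tilde Y_{12},&(n,m)\in R_+,\\
w^nz^m\tilde Y_{23},\quad w^nz^m\tilde Y_{123},&(n,m)\in R,\\
z^k\p_{12},&k\in\N\setminus(S+2),\\
z^k\p_{123},&k\in\N\setminus(S+3).
\end{array}$$
\end{theo}

{\it Proof}. Cohomology commutes with extension of scalars to $\C$. For $\xi=x+iy$ and $\eta=x-iy$, we have $\xi\eta=w$ and
$$\{\xi,\eta\}=-2i(b\xi\eta+\varepsilon z^2),\quad\{\eta,z\}=-i(2b+c)\eta z,\quad\{z,\xi\}=-i(2b+c)\xi z.$$
In the coordinates $(\xi,\eta,z)$, the tensor $\Lambda_8$ is therefore $-2i\varepsilon$ times the tensor $\Lambda_4$ with parameters $\big(\varepsilon(b+c/2),\,\varepsilon b\big)$. The first parameter is nonzero and differs from the second, so only weight zero contributes.

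We apply Proposition \ref{zero} and Lemma \ref{key}, with monomial representatives for the cokernel. Here $X=-i\tilde Y_2$ and $X+2F=\tilde Y_1+\tilde Y_3$, and $X\w\p_w$ is a nonzero constant multiple of $\p_{12}$. We may replace $u^nz^mF$ by $u^nz^m(X+2F)$, since $u^nz^mX\in X\w\cM$. Up to nonzero constants, we obtain the listed cochains. As they are real, they represent a basis of the real cohomology.\fin

{\bf Remark}. The set $R$ differs from $\{(0,0)\}$ in three cases. If $b=0$, then $R=\N\times\{0\}$. If $c=-\gamma b$ with $\gamma\in\{4,6,\ldots\}$, then $R=\{(0,0),(\gamma/2-1,-1)\}$. If $b(2b+c)>0$ and $b/c=\beta/\gamma$, with coprime integers $\beta>0$ and $\gamma$, then
$$R=\{((\beta+\gamma/2)j,\ \beta j):\ j\in\N,\ \gamma j\text{ even}\},\qquad
S=\{(3\beta+\gamma)j:\ j\in\N,\ \gamma j\text{ even}\}.$$
Theorem \ref{eight} thus agrees with Theorem 3 of the arXiv text of \cite{AP}, except at one point. There the condition that $\gamma j$ be even is imposed on the Casimir functions, but not on the omitted exponents $k$. It is needed for both: if $b=c$, for instance, then $S=8\N$, and $z^6\p_{12}$ and $z^7\p_{123}$ belong to the basis.

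\end{document}
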